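\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{cornono}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\IR}{\mathbb{R}}

\title[The Dragomir--Nicas theorem on metric transforms]{A short proof of the Dragomir--Nicas theorem on metric transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric transform is a function $\varphi$ whose composition with any metric is a metric. Dragomir and Nicas proved that, for $\varphi$ unbounded and approximately nondecreasing, the metric $\varphi(|x-y|)$ on $[0,\infty)$ is Gromov hyperbolic exactly when $\varphi$ is an approximate dilation or is logarithm-like. We give a short, self-contained proof. Both alternatives come from one estimate, which is obtained by applying the four-point inequality once and summing a telescoping series. A variant of the argument shows that the necessity half of the theorem requires no monotonicity.
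\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{metric transform} we mean a function $\varphi\colon[0,\infty)\to[0,\infty)$ such that $d_\varphi=\varphi\circ d$ is a metric whenever $d$ is. The classical work of von Neumann and Schoenberg \cite{vNS} concerns the transforms of the real line that embed isometrically in Hilbert space, and Corazza \cite{Cor} surveys the general theory. Dragomir and Nicas \cite{DN} asked which transforms $|x-y|_\varphi=\varphi(|x-y|)$ of the Euclidean half line are hyperbolic in the sense of Gromov \cite{Gro}.

A metric space $(X,d)$ is \emph{$\delta$-hyperbolic}, where $\delta\ge0$, if the \emph{four-point inequality}
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(y,z)+d(x,w)\}+2\delta
\end{equation}
holds for all $x,y,z,w\in X$. This is the usual condition on Gromov products, written out in terms of distances. The space is \emph{Gromov hyperbolic} if such a $\delta$ exists.

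We keep the terminology of \cite{DN}. Thus $\varphi$ is \emph{approximately nondecreasing} if it is the sum of a nondecreasing function and a bounded one. It is an \emph{approximate dilation} if $\varphi(t)-\lambda t$ is bounded for some $\lambda>0$, and it is \emph{logarithm-like} if $\sup_{t\ge0}\,[\varphi(2t)-\varphi(t)]<\infty$. The purpose of this note is to give a short proof of the main theorem of that paper.

\begin{thmA}[Dragomir--Nicas]\label{thm:A}
Suppose that the metric transform $\varphi$ is unbounded and approximately nondecreasing. Then $([0,\infty),|\cdot|_\varphi)$ is Gromov hyperbolic if and only if either
\begin{itemize}
\item[$(i)$] $\varphi$ is an approximate dilation, or
\item[$(ii)$] $\varphi$ is logarithm-like.
\end{itemize}
No function satisfies both $(i)$ and $(ii)$.
\end{thmA}

The difficulty lies in showing that hyperbolicity forces $(i)$ or $(ii)$. The proof in \cite[Sections 4 and 5]{DN}, which is the only earlier one known to us, first replaces $\varphi$ by a concave function, using theorems of Ng and Nikodem \cite{NN} and of Hyers and Ulam \cite{HU}. It then studies the point at which two Gromov products agree, and finds its limiting position with the help of Azagra's smoothing theorem \cite{Aza} and the implicit function theorem.

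Our proof needs none of these steps. With $\lambda=\limsup_{t\to\infty}\varphi(t)/t$, we deduce directly from \eqref{eq:four} that there is a constant $C$ with
\begin{equation}\label{eq:key}
\varphi(a+b)\le\max\{\varphi(a),\ \varphi(b)+\lambda a\}+C\qquad\text{for all }a,b>0.
\end{equation}
If $\lambda=0$, the choice $a=b$ gives $(ii)$. If $\lambda>0$, we fix $b$ with $\lambda b\ge C$, and induction in steps of length $b$ gives $(i)$.

Two features of this argument are already present in \cite{DN}: the cases are separated by the asymptotic slope $\lambda$, and one of the four points is allowed to run off to infinity. The combination of \eqref{eq:four} with a telescoping sum comes from the study of isometries of hyperbolic spaces; see Coornaert, Delzant and Papadopoulos \cite[Chapter 9, Lemma 2.2]{CDP} and Oreg\'on-Reyes \cite{OR}. Applied to the translations of $(\IR,|\cdot|_\varphi)$, Theorems 1.1 and 1.2 of \cite{OR} give the case $a=b$ of \eqref{eq:key}, which settles the case $\lambda=0$, and the symmetric estimate
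\[
\varphi(a+b)\le\max\{\varphi(a)+\lambda b,\ \varphi(b)+\lambda a\}+6\delta.
\]
An estimate of this form is also satisfied by $t+\log(1+t)$, for which both $(i)$ and $(ii)$ fail. It is the absence of the term $\lambda b$ from \eqref{eq:key} that makes the induction work.

For completeness we also derive the two applications of Theorem~\ref{thm:A} given in \cite{DN}. A metric space $(X,d)$ is \emph{$K$-ultrametric} if $d(x,y)\le\max\{d(x,z),d(y,z)\}+K$ for all $x,y,z$, and \emph{approximately ultrametric} if this holds for some $K\ge0$. A \emph{$k$-rough geodesic} is a map $\gamma$ from an interval to $X$ with $\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le k$ for all $s,t$. It is a \emph{rough geodesic ray} if the interval is $[0,\infty)$. The space is \emph{roughly geodesic} if, for some fixed $k$, any two points are joined by a $k$-rough geodesic.

\begin{thmA}[Dragomir--Nicas]\label{thm:B}
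Let $\varphi$ be as in Theorem~\ref{thm:A}. Suppose that $(X,d)$ contains a rough geodesic ray and that $(X,d_\varphi)$ is Gromov hyperbolic. Then exactly one of the following is true:
\begin{itemize}
\item[$(i)$] $\varphi$ is an approximate dilation and $(X,d)$ is Gromov hyperbolic;
\item[$(ii)$] $(X,d_\varphi)$ is approximately ultrametric.
\end{itemize}
\end{thmA}

\begin{cornono}[Metric Transform Rigidity \cite{DN}]
If, in addition, $(X,d_\varphi)$ is roughly geodesic, then $(i)$ holds and $(X,d)$ is roughly geodesic.
\end{cornono}

Finally, a variant of our argument goes beyond \cite{DN} by removing the monotonicity hypothesis.

\begin{thmA}\label{thm:C}
Let $\varphi$ be any unbounded metric transform. Then $([0,\infty),|\cdot|_\varphi)$ is Gromov hyperbolic if and only if it is approximately ultrametric or $\varphi$ is an approximate dilation.
\end{thmA}

In the ultrametric case the triples $0,t,2t$ show that $\varphi$ is logarithm-like. So the ``only if'' part of Theorem~\ref{thm:A} holds without monotonicity. The ``if'' part does not (Example~\ref{ex:nonmonotone}).

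Section~\ref{sec:prelim} contains the elementary facts that we need, and Section~\ref{sec:A} completes the proof of Theorem~\ref{thm:A}. Neither relies on any outside result. The remaining two sections are supplements: Section~\ref{sec:C} treats Theorem~\ref{thm:C}, and Section~\ref{sec:B} treats Theorem~\ref{thm:B} and its corollary.

\section{Metric Transforms and Gromov Hyperbolic Spaces}\label{sec:prelim}

We record a lower bound for metric transforms and two simple ways of verifying the four-point inequality.

\subsection{Metric transforms}
Let $\varphi$ be a metric transform. Since $|\cdot|_\varphi$ is a metric on $[0,\infty)$, we have $\varphi(0)=0$ and
\begin{equation}\label{eq:subadd}
\varphi(s+t)\le\varphi(s)+\varphi(t),\qquad |\varphi(s)-\varphi(t)|\le\varphi(|s-t|)
\end{equation}
for all $s,t\ge0$. If $\varphi$ is approximately nondecreasing, then for some $\eta\ge0$ it is \emph{$\eta$-nondecreasing}, meaning that $\varphi(s)\le\varphi(t)+\eta$ whenever $s\le t$. The next statement is a form of Fekete's lemma \cite{Fek}.

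\begin{lemma}\label{lem:slope}
Let $\varphi$ be an $\eta$-nondecreasing metric transform and put $\lambda=\limsup_{s\to\infty}\varphi(s)/s$. Then $\lambda$ is finite and $\lambda t\le\varphi(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $t>0$ we have $\varphi(s)\le\varphi(\lceil s/t\rceil t)+\eta\le\lceil s/t\rceil\varphi(t)+\eta$. Divide by $s$ and let $s\to\infty$.
\end{proof}

\subsection{Gromov hyperbolic spaces}
The facts in this subsection are known and appear in \cite[Sections 3 and 6]{DN}. The model for the logarithm-like case is Gromov's example $\log(1+d)$ \cite[Example 1.2(c)]{Gro}.

The Euclidean half line is $0$-hyperbolic. Indeed, for points $x_1\le x_2\le x_3\le x_4$, the two largest of the three sums in \eqref{eq:four} both equal $x_3+x_4-x_1-x_2$.

\begin{lemma}\label{lem:rough}
Let $g\colon X\to Y$ be a map of metric spaces, and suppose that there are constants $\mu>0$ and $k\ge0$ with $|d_X(x,x')-\mu\, d_Y(g(x),g(x'))|\le k$ for all $x,x'\in X$. If $Y$ is $\delta$-hyperbolic, then $X$ is $(\mu\delta+2k)$-hyperbolic.
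\end{lemma}

\begin{proof}
Multiply \eqref{eq:four} for the image points by $\mu$. Passing to $d_X$ changes each of the three sums by at most $2k$.
\end{proof}

\begin{lemma}\label{lem:ultra}
Let $(X,d)$ be a metric space.
\begin{itemize}
\item[$(i)$] If the metric transform $\varphi$ is $\eta$-nondecreasing and logarithm-like, then $(X,d_\varphi)$ is approximately ultrametric.
\item[$(ii)$] If $(X,d)$ is $K$-ultrametric, then it is $K$-hyperbolic.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $M=\sup_t\,[\varphi(2t)-\varphi(t)]$. If $t=\max\{d(x,z),d(y,z)\}$, then $d(x,y)\le2t$, and so $d_\varphi(x,y)\le\varphi(2t)+\eta\le\varphi(t)+M+\eta$.

$(ii)$ Exchanging $x$ with $y$, or $z$ with $w$, does not alter \eqref{eq:four}. We may therefore assume that $d(x,z)$ is the least of the four distances on its right side. Then $d(x,y)\le d(y,z)+K$ and $d(z,w)\le d(x,w)+K$. Add these two inequalities.
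\end{proof}

\section{Approximately Nondecreasing Transforms of the Half Line}\label{sec:A}

We now establish \eqref{eq:key} and read off Theorem~\ref{thm:A}. In this section $\varphi$ is an $\eta$-nondecreasing metric transform and $\lambda$ is as in Lemma~\ref{lem:slope}.

\begin{proposition}\label{prop:key}
If $([0,\infty),|\cdot|_\varphi)$ is $\delta$-hyperbolic and $C=2\delta+\eta$, then
\[
\varphi(a+b)\le\max\{\varphi(a),\ \varphi(b)+\lambda a\}+C\qquad\text{for all }a,b>0.
\]
\end{proposition}

\begin{proof}
For $t\ge b$, inequality \eqref{eq:four} with $(x,y,z,w)=(0,\,a+b,\,a,\,a+t)$ reads
\[
\varphi(a+b)+\varphi(t)\le\max\{\varphi(a)+\varphi(t-b),\ \varphi(b)+\varphi(t+a)\}+2\delta .
\]
Subtract $\varphi(t)$, use $\varphi(t-b)\le\varphi(t)+\eta$, and take the infimum over $t$. This gives
\[
\varphi(a+b)\le\max\{\varphi(a),\ \varphi(b)+m\}+C,\qquad\text{where } m=\inf_{t\ge b}\,[\varphi(t+a)-\varphi(t)].
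\]
Adding the increments at $t=b,\,b+a,\dots,\,b+(n-1)a$ yields $nm\le\varphi(b+na)-\varphi(b)$. Dividing by $n$ and letting $n\to\infty$, we get $m\le\lambda a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $([0,\infty),|\cdot|_\varphi)$ is Gromov hyperbolic, so that \eqref{eq:key} holds by Proposition~\ref{prop:key}.

If $\lambda=0$, taking $b=a$ gives $\varphi(2a)\le\varphi(a)+C$ for all $a>0$. Hence $\varphi$ is logarithm-like.

If $\lambda>0$, fix $b>0$ with $\lambda b\ge C$ and put $K=\sup_{[0,b]}\varphi\le\varphi(b)+\eta$. The inequality $\varphi(t)\le\lambda t+K$ is true for $t\in[0,b]$. If it is true for $t=a>0$, then it is true for $t=a+b$, because \eqref{eq:key} gives
\begin{equation}\label{eq:step}
\varphi(a+b)\le\lambda a+K+C\le\lambda(a+b)+K.
\end{equation}
By induction it is true for all $t\ge0$. Together with Lemma~\ref{lem:slope}, this shows that $\lambda t\le\varphi(t)\le\lambda t+K$. Hence $\varphi$ is an approximate dilation.

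Conversely, if $\varphi$ is an approximate dilation, then $([0,\infty),|\cdot|_\varphi)$ is Gromov hyperbolic by Lemma~\ref{lem:rough}, applied to the identity map onto the Euclidean half line. If $\varphi$ is logarithm-like, the same conclusion follows from Lemma~\ref{lem:ultra}.

Lastly, if $|\varphi(t)-\mu t|\le k$ for all $t$, with $\mu>0$, then $\varphi(2t)-\varphi(t)\ge\mu t-2k\to\infty$. So $(i)$ excludes $(ii)$.
\end{proof}

\section{Arbitrary Transforms of the Half Line}\label{sec:C}

Without monotonicity, the fourth point in the proof of Proposition~\ref{prop:key} has to be chosen so as to control $\varphi(t-b)$ and $\varphi(t+a)$ at once. We do this by nearly maximizing a linearly perturbed function, a standard device. Karlsson \cite{Kar} makes a related choice along the orbits of nonexpanding maps.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The ``if'' part follows from Lemmas~\ref{lem:rough} and~\ref{lem:ultra}$(ii)$. For the converse, assume that $([0,\infty),|\cdot|_\varphi)$ is $\delta$-hyperbolic.

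For $0\le r\le t$, a Euclidean triangle with sides $r,t,t$ shows that $\varphi(r)\le2\varphi(t)$. Thus $\varphi$ is bounded on bounded sets, and subadditivity gives $\varphi(s)\le(s/t+2)\varphi(t)$ for all $s\ge0$ and $t>0$. It follows that $\lambda=\limsup_{s\to\infty}\varphi(s)/s$ is finite and that $f(t)=\varphi(t)-\lambda t$ is nonnegative. In particular $f(t)/t\to0$ as $t\to\infty$. If $f$ is bounded, then $\lambda>0$ because $\varphi$ is unbounded, and $\varphi$ is an approximate dilation.

Suppose that $f$ is unbounded. For each $n\ge1$ the function $f(t)-t/n$ is bounded above. Choose $t_n\ge0$ at which it is within $1/n$ of its supremum, so that
\[
f(s)\le f(t_n)+(s-t_n+1)/n\qquad\text{for all }s\ge0.
\]
Then $\liminf_n f(t_n)\ge f(s)$ for every $s$. Hence $f(t_n)\to\infty$, and so $t_n\to\infty$. Taking $s=t_n+u$ shows that
\[
\limsup_{n\to\infty}\,[\varphi(t_n+u)-\varphi(t_n)]\le\lambda u\qquad\text{for every }u\in\IR.
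\]
Now apply \eqref{eq:four} to $x,y,z\ge0$ and $w=z+t_n$, subtract $\varphi(t_n)$, and let $n\to\infty$. The result is
\[
|x-y|_\varphi\le\max\{|x-z|_\varphi+\lambda(z-y),\ |y-z|_\varphi+\lambda(z-x)\}+2\delta .
\]
With $(x,y,z)=(0,a+b,a)$, this implies \eqref{eq:key} with $C=2\delta$. If $\lambda$ were positive, the induction \eqref{eq:step}, which needs only \eqref{eq:key} and $\sup_{[0,b]}\varphi<\infty$, would show that $f$ is bounded. Therefore $\lambda=0$, and the last display says that $|\cdot|_\varphi$ is $2\delta$-ultrametric.
\end{proof}

\begin{example}\label{ex:nonmonotone}
Let $\ell(t)=\log(1+t)$, and let $\rho(t)$ be the distance from $t$ to the set $\{2^n: n\in\mathbb{Z}\}$. Put $\varphi(0)=0$ and
\[
\varphi(t)=\log2+\ell(t)+\ell(\rho(t))\qquad\text{for }t>0.
\]
If $a,b,c>0$ are the sides of a triangle in a metric space and $c\le b$, then $a\le2b$ and $\rho(a)\le\rho(b)+c$. Hence $\varphi(a)\le\varphi(b)+\log2+\ell(c)\le\varphi(b)+\varphi(c)$, and $\varphi$ is a metric transform. It is unbounded, and it is logarithm-like because $\rho(2t)=2\rho(t)$.

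For $t=2^n\to\infty$, however, $\varphi(t)$ and $\varphi(2t)$ are $\log t+O(1)$, while $\varphi(3t)=2\log t+O(1)$. At $(x,y,z,w)=(0,3t,t,2t)$, the left side of \eqref{eq:four} is $3\log t+O(1)$ and the right side is $2\log t+O(1)$. So $([0,\infty),|\cdot|_\varphi)$ is not Gromov hyperbolic.
\end{example}

\section{Proof of Theorem B}\label{sec:B}

The deductions in this section follow \cite[Section 6]{DN}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\varphi$ be $\eta$-nondecreasing and let $\gamma$ be a $k$-rough geodesic ray in $(X,d)$. By \eqref{eq:subadd},
\begin{equation}\label{eq:ray}
\bigl|d_\varphi(\gamma(s),\gamma(t))-|s-t|_\varphi\bigr|\le\varphi(k)+\eta\qquad\text{for all }s,t\ge0.
\end{equation}
Lemma~\ref{lem:rough} shows that $([0,\infty),|\cdot|_\varphi)$ is Gromov hyperbolic, so Theorem~\ref{thm:A} applies. If $\varphi$ is logarithm-like, then $(i)$ fails, and $(ii)$ holds by Lemma~\ref{lem:ultra}.

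Otherwise $\varphi(t)-\lambda t$ is bounded for some $\lambda>0$. Then $d-\lambda^{-1}d_\varphi$ is bounded, and $(i)$ holds by Lemma~\ref{lem:rough}. In this case the $d_\varphi$-distances between $\gamma(0)$, $\gamma(t)$ and $\gamma(2t)$ are $\lambda t$, $\lambda t$ and $2\lambda t$ up to bounded errors, so $(ii)$ fails.
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that any two points $x,y$ of $(X,d_\varphi)$ are the endpoints of a $k$-rough geodesic $\sigma\colon[0,L]\to X$. If $d_\varphi$ were $K$-ultrametric, the point $\sigma(L/2)$ would give
\[
L-k\le d_\varphi(x,y)\le L/2+k+K,
\]
and hence $d_\varphi(x,y)\le3k+2K$. This is impossible, since $\varphi$ is unbounded and so, by \eqref{eq:ray}, is $d_\varphi$. Thus $(i)$ holds, say with $|\varphi(t)-\lambda t|\le c$ for all $t$. The map $t\mapsto\sigma(\lambda t)$ on $[0,L/\lambda]$ is then a $\frac{k+c}{\lambda}$-rough geodesic from $x$ to $y$ in $(X,d)$.
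\end{proof}

\end{document}
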